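\documentclass[a4paper,10pt,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}
\begin{frontmatter}
\title{Zipf's Law in Production Chains with Multiple Upstream Partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Coasian production networks of \citet{kns2018} and \citet{yz2019} generate Zipf's law. Firms are ex ante identical and pay $\beta(k-1)^\gamma$ to maintain $k$ upstream partners, with cost parameters drawn from a bounded set after contracting. In a large network, sales and value added obey Zipf's law if and only if the distribution of $\log(\gamma/(\gamma-1))$ is non-arithmetic. The law therefore fails for constant $\gamma$, with or without Poisson noise in the number of partners, and arbitrarily little dispersion in $\gamma$ restores it. When $\gamma$ has a density, we obtain the exact asymptotic relation between rank and size. For identical firms with deterministic choices and an arbitrary partner cost, sales obey Zipf's law if and only if that cost outgrows every polynomial. We also find the growth rates of the equilibrium price and the number of layers.
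\end{abstract}
\end{frontmatter}

\section{Introduction}

The number of firms larger than a given size $v$ is roughly proportional to $1/v$ \citep{axtell2001}. This regularity, known as Zipf's law, reappears in administrative records of trade between firms, where sales have a tail index close to one and the number of suppliers has a thinner power law tail \citep{bacilieri2026}. The leading explanations trace it to a heavy-tailed distribution of talent \citep{lucas1978} or to a long history of random growth \citep{gabaix1999,luttmer2007}.

We ask whether it can instead come from the forces that set the boundaries of firms in \citet{coase1937}. We use the production chain model of \citet{kns2018}, in the form given to it by \citet{yz2019}. A firm performs some tasks itself and divides the rest among upstream partners, who face the same problem on a smaller scale. Diminishing returns to management favor outsourcing, transaction costs discourage it, and free entry determines prices. The outcome is a tree of firms of very different sizes, although all of them have the same opportunities ex ante.

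The size distribution was an original motivation for this model \citep{kns2014}, but little has been proved about it. \citet{yz2019} establish existence and uniqueness of equilibrium prices and introduce a Poisson number of partners, partly as a way to study firm sizes. Their evidence on sizes and layers comes from simulations. They leave open how transaction costs shape the distribution and what heterogeneous costs would add. \citet[Section 5.1]{knsz2021} derive a power law in a version for cities, with a power cost function and exactly two partners per node. Its exponent depends on the parameters and approaches one only at the boundary of their range. To our knowledge, no tail behavior has been derived when the number of partners is chosen in equilibrium.

This paper derives it. Our first contribution is a solution of the model at large scale. Let the cost of $k$ partners be $\beta(k-1)^\gamma$, where $\beta$, $\gamma$ and the proportional transaction cost $\delta$ may be constant or random. A firm responsible for a mass $s$ of tasks charges a price of order $s(\log s)^\kappa$, for an explicit $\kappa$. It has about $s^{1/\gamma}$ partners, and its value added is a fraction of order $1/\log s$ of its sales. A network with $S$ tasks has depth of order $\log\log S$.

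Our second and main contribution is a necessary and sufficient condition for Zipf's law. The law holds, for both sales and value added, exactly when $\log(\gamma/(\gamma-1))$ is not confined to the multiples of a single number. Neither Poisson noise nor heterogeneity in $\delta$ and $\beta$ can produce it, while a density for $\gamma$ on an arbitrarily short interval does. In the latter case we show that rank times size is asymptotic to a constant multiple of $S$ times a power of log size. These statements hold with probability tending to one in a single realized network. They require no dynamics, no heavy-tailed primitive and no tuning of parameters.

Third, we treat the original deterministic model with identical firms and an arbitrary partner cost. There, sales obey Zipf's law if and only if the partner cost grows faster than every polynomial.

The link between hierarchies and the rank-size rule goes back to \citet{beckmann1958} and is developed for central places by \citet{hsu2012}. Optimal spans of control are studied by \citet{keren1979} and \citet{qian1994}, and \citet{fally2018} apply Coasian chains to trade. Other mechanisms for power laws include assignment \citep{geerolf2017}, the choice of input techniques \citep{oberfield2018} and the rewiring of supply links \citep{gualdi2016}.

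Our counting argument borrows from the theory of random fragmentation. Following a tagged task is a standard device there \citep{bertoin2006}, and \citet{janson2008} contrast lattice and non-lattice splitting when the proportions are exogenous and independent of scale. Here the proportions are chosen by firms and vary with scale, so the relevant random walk moves in $\log\log s$.\footnote{A doubly logarithmic depth also arises from optimizing layer sizes in the spanning tree problem of \citet{angel2012}.} Most of the work lies in finding these choices. The price function is not convex, and the price per task is not known in advance to be monotone. We have to exclude long ranges on which it is nearly flat, because there the number of partners would not be pinned down.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:eq} characterizes prices and choices. Section~\ref{sec:size} contains the results on firm sizes, and Section~\ref{sec:con} concludes. Proofs are collected in the appendices.

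\section{The Model}
\label{sec:model}

The final good requires a mass $S$ of tasks.\footnote{\citet{yz2019} normalize $S$ to one. Replacing $c(s)$ by $c(Ss)$ converts our notation to theirs.} A firm at stage $s\le S$ is responsible for a mass $s$ of them. It performs $s-t$ itself at cost $c(s-t)$ and divides $t$ equally among $K$ upstream partners, each of which is a firm at stage $t/K$. Given a price function $p$, it receives $p(s)$ and pays $\delta Kp(t/K)$ for its inputs, where $\delta>1$ reflects a proportional transaction cost. It also bears a partner cost $g(K)$.

We treat both contracting technologies of \citet{yz2019}. In the \emph{deterministic model}, the firm chooses an integer $\lambda\ge0$ and $K=1+\lambda$. In the \emph{Poisson model}, it chooses a real $\lambda\ge0$ and $K-1$ is Poisson with mean $\lambda$. We write $\E^\lambda$ for the expectation over $K$. Every result applies to both models unless stated otherwise.

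\begin{assumption}\label{as:c}
The function $c:\R_+\to\R_+$ is differentiable and strictly convex, with $c(0)=0$ and $c'(0)>0$. For some $\alpha>1$, we have $c(s)\ge s^\alpha$ for all large $s$.
\end{assumption}

\begin{assumption}\label{as:g}
Each firm has a type $\theta=(\gamma,\beta,\delta)$ and partner cost $g(k)=\beta(k-1)^\gamma$. Types are independent draws from a distribution with compact support in $(1,\infty)\times(0,\infty)\times(1,\infty)$.
\end{assumption}

Only the growth condition in Assumption~\ref{as:c} is new. It keeps diminishing returns from fading at large scale. Assumption~\ref{as:g} allows a constant type, which gives the models of \citet{yz2019} with the form of partner cost used in their examples.

A firm learns its type after agreeing to deliver at price $p(s)$, and then chooses $t$ and $\lambda$. Firms are therefore identical ex ante. Free entry drives expected profit to zero, so an equilibrium price function is a fixed point of
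\begin{equation}\label{eq:T}
Tp(s):=\E\min_{0\le t\le s,\ \lambda}\Big\{c(s-t)+\E^\lambda\big[g(K)+\delta Kp(t/K)\big]\Big\},
\end{equation}
where the outer expectation is over $\theta$.

Fix any measurable rule that selects an optimal $(t,\lambda)$ for each $(s,\theta)$. The network starts from one firm at stage $S$ and grows by applying this rule, with independent draws at each firm. A firm with $t=0$ has no partners. We measure size by \emph{sales} $p(s)$ and, as \citet{yz2019} do, by \emph{value added} $c(s-t)+g(K)$.

\section{Equilibrium}
\label{sec:eq}

Assumptions~\ref{as:c} and~\ref{as:g} are in force from now on. The monotone concave operator argument of \citet{yz2019} carries over to random types.

\begin{prop}\label{pr:ex}
The operator $T$ has a unique continuous fixed point $p$ on $\R_+$ with $c'(0)s\le p(s)\le c(s)$. The function $p(s)-c'(0)s$ is nondecreasing. There is an $\ell>0$ such that every firm with partners performs at least $\ell$ tasks itself.
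\end{prop}

In particular, the network is finite, and at most $S/\ell$ of its firms have partners.

\subsection{Prices and Choices}

Put $a:=1-1/\gamma\in(0,1)$ and $m:=\E\log(1/a)$, and let $\kappa>0$ be the unique solution of
\begin{equation}\label{eq:kappa}
\E[\delta a^\kappa]=1.
\end{equation}
We call the types \emph{arithmetic} if $\log(1/a)\in d\Z$ almost surely for some $d>0$. The largest such $d$ is the \emph{span}. A constant $\gamma$ is arithmetic, with $e^d=\gamma/(\gamma-1)$. Our sharpest statements use the following condition, which implies that types are non-arithmetic. It is assumed only where we say so.

\begin{assumption}\label{as:f}
The exponent $\gamma$ is independent of $(\beta,\delta)$ and has a Riemann integrable density.
\end{assumption}

We write $\asymp$ when the ratio of two quantities is eventually bounded above and below by positive constants, and $\sim$ when it tends to one.

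\begin{thm}\label{th:price}
As $s\to\infty$, the following hold uniformly over types and optimal choices.
\begin{enumerate}
\item[(i)] $p(s)\asymp s(\log s)^\kappa$.
\item[(ii)] For some $\eta>0$, we have $s-t\le s^{1-\eta}$ and
\[
c(s-t)+g(K)\asymp K^\gamma\asymp s(\log s)^{\kappa-1}.
\]
In the Poisson model the display holds outside an event of probability at most $\exp(-s^\eta)$.
\item[(iii)] If types are non-arithmetic, then $p(s)\sim Ls(\log s)^\kappa$ for some $L>0$. Under Assumption~\ref{as:f}, the value added in (ii) is asymptotic to $B_\theta\,s(\log s)^{\kappa-1}$, where $B_\theta:=L\kappa\delta a^{\kappa-1}(1-a)$.
\end{enumerate}
\end{thm}

The partners of a firm at stage $s$ are thus at a stage close to $s^a$. Passing from them to the firm multiplies the price per task by about $\delta$ and the logarithm of the stage by about $1/a$, which explains \eqref{eq:kappa}. The price per task has an elasticity of order $1/\log s$. This is the proportional gain from dividing work more finely, and so it is also the order of the share of revenue spent on maintaining partners.

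\subsection{Properties of the Network}

Let $D(S)$ be the expected number of firms through which a randomly chosen task passes. Let $\Omega(S)$ be the expected total value added of the network.

\begin{prop}\label{pr:depth}
As $S\to\infty$, we have $D(S)=m^{-1}\log\log S+O(1)$ and
\[
\frac{\Omega(S)}{S}\asymp
\begin{cases}
1&\text{if }\E[\delta a]<1,\\
\log\log S&\text{if }\E[\delta a]=1,\\
(\log S)^{\kappa-1}&\text{if }\E[\delta a]>1.
\end{cases}
\]
\end{prop}

\citet{yz2019} observe in simulations that a higher $\delta$ or a lower $\beta$ removes layers. The proposition shows that these effects on depth stay bounded as the network grows. The leading term depends only on $\gamma$.

The proportional transaction cost acts instead on concentration. With constant types and $\delta<\gamma/(\gamma-1)$, the value added of the final firm is a fraction of order $(\log S)^{\kappa-1}$ of $\Omega(S)$, and $\kappa<1$ rises with $\delta$. Once $\delta>\gamma/(\gamma-1)$, this fraction stays bounded away from zero, however many firms there are. Compounded transaction costs make downstream inputs expensive, and downstream firms respond by spending more on partners. By this measure a higher $\delta$ increases inequality in large networks, which is the opposite of what the simulated networks of \citet{yz2019} suggest.

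\section{The Size Distribution of Firms}
\label{sec:size}

Fix a measure of size and let $N_S(v)$ be the number of firms larger than $v$. This is the rank associated with size $v$. We say that \emph{Zipf's law holds} if for every $\varepsilon>0$ there are $v_0,\zeta>0$ such that
\begin{equation}\label{eq:zipf}
\lim_{S\to\infty}\PP\Big\{v^{-1-\varepsilon}\le \frac{N_S(v)}{S}\le v^{-1+\varepsilon}\ \text{ for all }v\in[v_0,S^\zeta]\Big\}=1.
\end{equation}
Some upper limit on $v$ is unavoidable, since the final firm is far larger than all of its partners.

\subsection{A Necessary and Sufficient Condition}

\begin{thm}\label{th:iff}
For sales and for value added, Zipf's law holds if and only if types are non-arithmetic. More precisely:
\begin{enumerate}
\item[(i)] If types are non-arithmetic, then \eqref{eq:zipf} holds for both measures. It also holds for the number of partners, with the exponent $-1$ replaced by $-\gamma_0$, where $\gamma_0$ is the least point in the support of $\gamma$.
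\item[(ii)] If types are arithmetic with span $d$, then for every $\varepsilon>0$ there are sizes $v=v(S)\to\infty$, with $v=S^{o(1)}$, such that for both measures
\[
\PP\big\{N_S(v)\le S\,v^{-e^d+\varepsilon}\big\}\to1.
\]
\end{enumerate}
\end{thm}

Large firms pass on almost all of their tasks. If a sizable share of all tasks goes through firms near stage $s$, there must be about $S/s$ such firms. By Theorem~\ref{th:price}, their sales and value added both equal $s$ up to logarithmic factors. What matters is therefore which stages are visited. Along a supply chain, $\log\log s$ is close to a random walk with steps $\log a$. A non-arithmetic walk eventually spreads over all scales, while an arithmetic walk skips whole ranges of them.

For example, with the value $\gamma=1.5$ used by \citet{yz2019}, successive layers lie near stages $S,S^{1/3},S^{1/9},\dots$, and $N_S(v)/S$ repeatedly falls to about $v^{-3}$. Poisson noise is too small to fill these gaps, and bounded variation in $\beta$ or $\delta$ is as well. Variation in $\gamma$ fills them because it changes the steps of the walk.

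\subsection{The Exact Relation between Rank and Size}

Definition \eqref{eq:zipf} fixes the slope of a log-log plot. With a density we can identify the tail itself.

\begin{thm}\label{th:exact}
Under Assumption~\ref{as:f}, in expectation and as $v\to\infty$ with $\log v/\log S\to0$,
\begin{align*}
N_S(v)&\sim \frac{L}{m}\cdot\frac{S(\log v)^{\kappa-1}}{v}&&\text{for sales},\\
N_S(v)&\sim \frac{L\kappa\,(\E[\delta a^{\kappa-1}]-1)}{m}\cdot\frac{S(\log v)^{\kappa-2}}{v}&&\text{for value added}.
\end{align*}
Moreover, for every $\varepsilon>0$ there are $v_0,\zeta>0$ such that, with probability tending to one as $S\to\infty$, the ratio of each realized count to its right-hand side lies in $[1-\varepsilon,1+\varepsilon]$ for all $v\in[v_0,S^\zeta]$.
\end{thm}

Both tails are regularly varying with index exactly $-1$. The in-house technology $c$ and the cost level $\beta$ enter only through the constant $L$. The transaction cost $\delta$ also changes the logarithmic factor, but never the index.

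The model ties together three statistics. The benchmarks that \citet[Table 1]{ng2026} take from \citet{bacilieri2026} are a tail index of $1.0$ for sales, a tail index of $2.5$ for the number of suppliers, and a slope of $0.4$ in a regression of log suppliers on log input expenditure. The model gives $1$, $\gamma_0$ and, for a firm of a given type, an elasticity of $1/\gamma$. All three agree when $\gamma$ is concentrated near $2.5$. We offer this as a consistency check rather than a test.

\subsection{Identical Firms with a General Partner Cost}

Finally we drop Assumption~\ref{as:g} and return to the deterministic model under the hypotheses on $g$ used by \citet{yz2019}. Proposition~\ref{pr:ex} holds here with the same proof.

\begin{thm}\label{th:gen}
In the deterministic model, let all firms share the same $\delta>1$ and the same strictly increasing $g$, with $g(1)=0$ and $g(k)\to\infty$. Under Assumption~\ref{as:c}, sales obey Zipf's law if and only if
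\[
\lim_{k\to\infty}\frac{\log g(k)}{\log k}=\infty.
\]
\end{thm}

Identical firms can thus generate Zipf's law for sales without any randomness. They do so exactly when partners are so costly that each firm has only $s^{o(1)}$ of them.

\section{Conclusion}
\label{sec:con}

We have shown that Coasian production networks generate Zipf's law, and we have identified when they do. The exponent one comes from the conservation of tasks along the chain, together with an equilibrium price that is nearly proportional to the mass of tasks. Whether the law holds at all depends on the curvature of the partner cost. Proportional transaction costs determine the logarithmic corrections and the share of value added at the top.

The results are asymptotic. Since depth grows like $\log\log S$, convergence may be slow, especially when $\gamma$ has little dispersion. We have also kept the assumptions that $c'(0)>0$, that partners receive equal shares, and that each firm has a single customer. Relaxing the last of these would allow the model to address the distribution of the number of customers.

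\appendix
\renewcommand{\thethm}{\Alph{section}.\arabic{thm}}

\section{Proofs from Section \ref{sec:eq}}

Let $\Theta$ be the smallest box containing the support of $\theta$. On it, $\gamma\in[\gamma_0,\gamma_1]$ and $a\in[a_0,a_1]$. Put $q=(1+a_1)/2$. The letters $C$ and $\eta$ denote positive constants that may change from line to line. Estimates are for large $x$ and are uniform over $\theta\in\Theta$ and optimal choices.

We use two classical results \citep[Chapter XI]{feller1971}. Let $R_n$ be a random walk whose steps are positive, bounded and non-arithmetic, with law $\nu$ and mean $\bar\nu$.
\begin{itemize}
\item \emph{Blackwell's theorem.} For $h>0$, $\E\#\{n:R_n\in[z,z+h]\}\to h/\bar\nu$ as $z\to\infty$.
\item \emph{The key renewal theorem.} If $W$ is locally bounded and vanishes on $(-\infty,0)$, and $W-W*\nu$ is directly Riemann integrable, then $W$ has a finite limit at infinity. A bounded, almost everywhere continuous function with exponential decay is directly Riemann integrable.
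\end{itemize}

\begin{proof}[Proof of Proposition \ref{pr:ex}]
Work in $C[0,S]$ with $u_0(s)=c'(0)s$. By the theorem of \citet{du1989}, an increasing concave operator on the order interval $[u_0,c]$ has a unique fixed point, which attracts all iterates, if $Tc\le c$ and $Tu_0\ge u_0+\varepsilon(c-u_0)$ for some $\varepsilon\in(0,1)$.

Since $\E^\lambda g(K)\to\infty$ uniformly in $\theta$, we may restrict $\lambda$ to a compact set. Berge's theorem then shows that $T$ preserves continuity. It is increasing, and it is concave as an average of minima of affine maps. The choice $t=\lambda=0$ gives $Tc\le c$.

Let $\delta_0$ be the least value of $\delta$, and choose $\ell>0$ with $c'(\ell)<\delta_0c'(0)$. Then $Tu_0(s)\ge\min_t\{c(s-t)+\delta_0c'(0)t\}$. The right side is continuous, equals $c$ on $[0,\ell]$, and exceeds $u_0$ on $(0,S]$. The required $\varepsilon$ therefore exists. By uniqueness, the fixed points for different $S$ agree.

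Put $\tilde c=c-u_0$ and $\tilde p=p-u_0$. The objective in \eqref{eq:T}, less $u_0(s)$, is
\[
\tilde c(s-t)+(\delta-1)c'(0)t+\E^\lambda[g(K)+\delta K\tilde p(t/K)].
\]
If $\tilde p$ is nondecreasing, this is nondecreasing in both $s-t$ and $t$, so $Tp-u_0$ is nondecreasing. Iterating from $c$ proves the second claim. Finally, if $t>0$ and $s-t<\ell$, lowering $t$ by a small $h$ changes cost by at most $h(c'(\ell)-\delta c'(0))<0$. Such a choice is not optimal.
\end{proof}

From now on $x=\log s$. Let $F_\theta(x)$ be the minimum in \eqref{eq:T} divided by $s$, and put
\[
U(x)=p(s)/s=\E F_\theta(x),\qquad M(x)=\inf_{y\ge x}U(y).
\]
Both $U$ and $M$ are at least $c'(0)$. A firm that outsourced everything to $e^{x-y}$ partners, ignoring integer constraints and noise, would have a cost per task close to
\[
H_\theta(x,y)=\beta e^{\gamma(ax-y)}+\delta U(y).
\]
Define $V_\theta(x)=\inf_{y\in\R}H_\theta(x,y)$ and $V=\E V_\theta$. These functions are nondecreasing in $x$. We will show that $U$ is exponentially close to $V$, and then estimate the slope of $V$.

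\begin{lemma}\label{le:comp}
Let $w(\theta)>0$ be bounded, with $\E[wa^r]=1$ for some $r\in\R$. Let $\phi$ be locally bounded with $\phi(x)\ge x^{-C}$, and put $J=(ax-C\log x,\,ax+C\log x)$.
\begin{enumerate}
\item[(i)] If $\phi(x)\le\E[w\sup_J\phi]+e^{-\eta x}$, then $\phi(x)=O(x^r)$.
\item[(ii)] If $\phi(x)\ge\E[w\inf_J\phi]-e^{-\eta x}$, then $x^r=O(\phi(x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lower bound on $\phi$ lets us turn the additive error into a factor $1+O(1/x)$. In case (i), $\psi(x)=\phi(x)/x^r$ then satisfies
\[
\psi(x)\le\Big(1+\frac{C\log x}{x}\Big)\sup_{[a_0x/2,\,qx]}\psi
\]
for $x$ beyond some $X$. The supremum of $\psi$ over $[a_0X/2,Xq^{-n}]$ grows by a factor of at most $1+O((n+1)q^n)$ when $n$ increases by one. The product of these factors converges. Case (ii) is the same with infima.
\end{proof}

\begin{lemma}\label{le:up}
We have $F_\theta(x)=O(x^\kappa)$ and, for all $y\le x$,
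\begin{equation}\label{eq:up}
F_\theta(x)\le H_\theta(x,y)+Ce^{-(x-y)/3}\big(H_\theta(x,y)+x^\kappa\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\bar U(x)=\sup_{y\le x}U(y)$, which is at most $c(s)/s$. Put $k=e^{x-y}$, and choose $t=s$ and $\lambda=\lceil k+k^{2/3}\rceil$. In either model,
\[
\E^\lambda K\le k(1+3k^{-1/3}),\quad \PP\{K<k\}\le3k^{-1/3},\quad \E^\lambda(K-1)^\gamma\le k^\gamma(1+Ck^{-1/3}).
\]
The second bound is Chebyshev's inequality. The third follows from Jensen's inequality and the formula for an integer Poisson moment of order above $\gamma_1$. If $K\ge k$, then $p(s/K)\le p(e^y)$. If $K<k$, then $Kp(s/K)/s\le\bar U(x)$. This proves \eqref{eq:up} with $\bar U(x)$ in place of $x^\kappa$.

Taking $y=ax$ gives
\[
F_\theta(x)\le C+\delta U(ax)+Ce^{-\eta x}\bar U(x).
\]
The last coefficient is eventually below $1/2$. Taking expectations and suprema, we get $\bar U(x)\le C+C\bar U(a_1x)$, so $\bar U$ grows at most polynomially. Hence $U(x)\le C_1+\E[\delta U(ax)]$ for some $C_1$. Lemma~\ref{le:comp}(i), applied to $U+C_1/(\E\delta-1)$, gives $\bar U(x)=O(x^\kappa)$. Both claims follow.
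\end{proof}

\begin{lemma}\label{le:low}
Every optimal choice has $s-t\le s^{1-\eta}$ and, with $Y=\log(t/K)$,
\begin{equation}\label{eq:low}
F_\theta(x)\ge c(s-t)/s+\E^\lambda H_\theta(x,Y)-e^{-\eta x}.
\end{equation}
Moreover, $M(x)\ge V(x)-e^{-\eta x}$, $U(x)\asymp M(x)\asymp x^\kappa$, and
\begin{equation}\label{eq:sand}
\delta M(ax-C\log x)\le V_\theta(x)\le\beta+\delta M(ax).
\end{equation}
\end{lemma}
\begin{proof}
Since $c(s-t)\le Csx^\kappa$, Assumption~\ref{as:c} gives $s-t\le s^{1-\eta}$. The input cost per task is $\delta(t/s)U(Y)$. Also $\beta e^{\gamma(ax-Y)}=\beta(sK/t)^\gamma/s$. This equals $(1+O(e^{-\eta x}))g(K)/s$ if $K\ge s^{1/(2\gamma)}$, and is $O(s^{-1/2})$ otherwise. Thus
\[
F_\theta(x)\ge c(s-t)/s+(1-Ce^{-\eta x})\E^\lambda H_\theta(x,Y)-Ce^{-\eta x},
\]
and \eqref{eq:low} follows because $F_\theta(x)=O(x^\kappa)$. In particular $U(x)\ge V(x)-e^{-\eta x}$. The right side is increasing, so it also bounds $M(x)$.

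For the upper bound in \eqref{eq:sand}, restrict to $y\ge ax$. For the lower bound, note that if $y<ax-C\log x$ with $C$ large, the first term of $H_\theta$ already exceeds $\delta M(ax)$. Lemma~\ref{le:comp}(ii), applied to $M$, now gives $x^\kappa=O(M(x))$.
\end{proof}

Since $U$ is continuous and tends to infinity, the infima defining $M$ and $V_\theta$ are attained. Let $y_\theta(x)$ be the largest minimizer of $H_\theta(x,\cdot)$. As $V_\theta(x)=O(x^\kappa)$, we have $y_\theta(x)\ge ax-C\log x$.

Call $z$ a \emph{record} if $U(z)=M(z)$. The records form a closed set, and the infimum $M(x)$ is attained at a record. Two facts follow. First, $M$ is constant on any interval that contains no record. Second, because $U\asymp x^\kappa$, every interval $[x/C,x]$ contains a record.

Records allow us to avoid small numbers of partners, for which \eqref{eq:up} is inaccurate. Suppose that $z$ is a record with $(a_1+\rho)x\le z\le x$, where $\rho>0$, and put $\tilde y_\theta=\min\{y_\theta(x),z\}$. Since $U(z)\le U(y)$ for $y\ge z$,
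\begin{equation}\label{eq:trunc}
H_\theta(x,\tilde y_\theta)\le V_\theta(x)+Ce^{-\rho x}.
\end{equation}
Combining this with \eqref{eq:up} gives
\begin{equation}\label{eq:rec}
F_\theta(x)\le V_\theta(x)+Ce^{-\rho x}+Cx^\kappa e^{-(x-z)/3}.
\end{equation}

\begin{lemma}\label{le:flat}
If $0<\xi<a_1$, then $M(x)-M(\xi x)\to\infty$.
\end{lemma}
\begin{proof}
Let $z$ be the last record not exceeding $x$, and put $z'=z+\sqrt z$. Then $M(x)\le M(z')$. This is clear if $z'\ge x$, and otherwise holds because $M$ is constant on $(z,x]$. By \eqref{eq:rec} at $z'$, we get $M(x)\le V(z')+1\le V(x+\sqrt x)+1$. With Lemma~\ref{le:low}, this gives
\begin{equation}\label{eq:macro}
\E[\delta M(ax-C\log x)]-1\le M(x)\le\E[\delta M(ax+\sqrt x)]+C.
\end{equation}

Suppose that $M(x_n)-M(\xi x_n)$ is bounded along some $x_n\to\infty$. By Helly's theorem, along a subsequence $M(ux_n)/x_n^\kappa\to\mu(u)$ for all $u>0$. The limit is nondecreasing, lies between two positive multiples of $u^\kappa$, and is constant on $(\xi,1)$. By \eqref{eq:macro},
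\[
\E[\delta\mu(au')]\le\mu(u)\le\E[\delta\mu(au'')]\qquad\text{whenever }u'<u<u''.
\]

Let $\mu$ be constant on an open interval $J$, and take $u_1<u'<u''<u_2$ in $J$. Then
\[
\E[\delta\mu(au'')]\le\mu(u_2)=\mu(u_1)\le\E[\delta\mu(au')],
\]
so $\mu(au')=\mu(au'')$ almost surely. Since $a_1$ is in the support of $a$, it follows that $\mu$ is constant on $a_1J$. Hence $\mu$ is constant on each interval $a_1^j(\xi,1)$, $j\ge0$. Consecutive intervals overlap because $\xi<a_1$. So $\mu$ is constant on $(0,1)$, which contradicts its bounds.
\end{proof}

\begin{lemma}\label{le:dense}
For some $\rho>0$ and all large $x$, the interval $[(a_1+\rho)x,(1-\rho)x]$ contains a record. Consequently,
\begin{equation}\label{eq:UV}
F_\theta(x)=V_\theta(x)+O(e^{-\eta x}),\qquad U(x)=V(x)+O(e^{-\eta x}).
\end{equation}
\end{lemma}
\begin{proof}
Fix $\tau>0$ with $(1+\tau)(a_1+\tau)<1$, and put $\xi=a_1(1+\tau)(a_1+\tau)<a_1$. Consider $\rho>0$ so small that $(a_1+\rho)/(1-\rho)\le a_1+\tau$. Suppose that the interval contains no record for arbitrarily large $x$. For such $x$, let $z$ be the last record below it, and put
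\[
x'=(1+\tau)z,\qquad x''=(1-\rho)x.
\]
Then $z\ge x/C$ with $C$ independent of $\rho$. Also $a_1x'\le\xi x''$, $x''-x'\to\infty$, and $M$ is constant on $(z,x'']$.

Apply \eqref{eq:rec} at $x'$, with $\tau$ in the role of $\rho$. Since $M(x'')=M(x')\le U(x')$, Lemma~\ref{le:low} gives
\[
V(x'')-V(x')\le e^{-\sigma x}
\]
for some $\sigma>0$ independent of $\rho$. Each $V_\theta$ is nondecreasing and $\PP\{a\ge a_1-\rho\}>0$. So some type with $a\ge a_1-\rho$ has $V_\theta(x'')-V_\theta(x')\le C_\rho e^{-\sigma x}$.

Put $y=y_\theta(x'')$. From $V_\theta(x')\le H_\theta(x',y)$ we obtain
\[
\beta e^{\gamma(ax''-y)}\big(1-e^{-\gamma a(x''-x')}\big)\le C_\rho e^{-\sigma x},
\]
and so $y\ge(a_1-2\rho+\sigma/\gamma_1)x-O(1)$. If $3\rho<\sigma/\gamma_1$, then $y>z$, and therefore $U(y)\ge M(x'')$. By \eqref{eq:sand},
\[
\delta M(x'')\le V_\theta(x'')\le V_\theta(x')+1\le\delta M(\xi x'')+\beta+1.
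\]
This contradicts Lemma~\ref{le:flat}, so the first claim holds for small $\rho$. The second follows from \eqref{eq:low} and \eqref{eq:rec}.
\end{proof}

The next lemma rules out nearly flat stretches of any fixed length. The idea is that flatness at one stage would be inherited by a firm's partners and would make them too large. The chain would then have too many layers to be consistent with $U\asymp x^\kappa$.

\begin{lemma}\label{le:inc}
The increment $I(x)=V(x)-V(x-1)$ satisfies $I(x)\ge x^{-C}$.
\end{lemma}
\begin{proof}
Use the record from Lemma~\ref{le:dense} to define $\tilde y_\theta\in[a_0x/2,(1-\rho)x]$, and put $G_\theta=\beta e^{\gamma(ax-\tilde y_\theta)}$. We have $V_\theta(x-1)\le H_\theta(x-1,\tilde y_\theta)$ and $V_\theta(x)\le H_\theta(x,\tilde y_\theta-1)$. Together with \eqref{eq:trunc} and \eqref{eq:UV}, these give, for some fixed $\eta>0$,
\begin{equation}\label{eq:inherit}
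\E G_\theta\le CI(x)+e^{-\eta x},\qquad I(\tilde y_\theta)\le CG_\theta+e^{-\eta x}.
\end{equation}

Put $\tau=\eta/2$. We claim that $\mathcal B=\{x:I(x)<e^{-\tau x}\}$ is bounded above. Suppose not, and take a large $x\in\mathcal B$. By \eqref{eq:inherit} and Markov's inequality, the event $G_\theta\le e^{-(1-\rho/2)\tau x}$ has probability $1-o(1)$. On this event, $\tilde y_\theta\ge(a+\sigma)x$ with $\sigma=\tau/(4\gamma_1)$, and
\[
I(\tilde y_\theta)<e^{-(1-\rho)\tau x}\le e^{-\tau\tilde y_\theta},
\]
so that $\tilde y_\theta\in\mathcal B$. Let $\Lambda\in(0,\infty)$ be the lower limit of $U(x)/x^\kappa$ as $x\to\infty$ in $\mathcal B$. By \eqref{eq:trunc} and \eqref{eq:UV}, $U(x)\ge\E[\delta U(\tilde y_\theta)]-o(1)$. Dividing by $x^\kappa$ and taking lower limits gives
\[
\Lambda\ge\Lambda\,\E[\delta(a+\sigma)^\kappa]>\Lambda,
\]
a contradiction.

Thus $I(x)\ge e^{-\eta x/2}$ for large $x$. We can now absorb the errors in \eqref{eq:inherit} to get
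\[
I(x)\ge C^{-1}\min_{[a_0x/2,\,(1-\rho)x]}I.
\]
After $O(\log x)$ iterations we reach a fixed compact interval on which $I$ is bounded away from zero.
\end{proof}

The minimizers of $H_\theta(x,\cdot)$ are locally bounded in $(x,\theta)$. So $V_\theta(x)$ is locally Lipschitz in $(x,\theta)$. By the envelope theorem and dominated convergence, $V$ has the right derivative
\begin{equation}\label{eq:env}
V'(x)=\E\big[a\gamma\beta e^{\gamma(ax-y_\theta(x))}\big].
\end{equation}
For an arbitrary fixed $\eta>0$, call $y$ \emph{nearly optimal} if $H_\theta(x,y)\le V_\theta(x)+e^{-\eta x}$.

\begin{lemma}\label{le:slope}
We have $V'(x)\asymp x^{\kappa-1}$. Every nearly optimal $y$ satisfies $|y-ax|\le C\log x$ and, for some $\eta'>0$,
\begin{equation}\label{eq:foc}
\delta\inf_{[y-1,y+1]}V'-e^{-\eta'x}\le\gamma\beta e^{\gamma(ax-y)}\le\delta\sup_{[y-1,y+1]}V'+e^{-\eta'x}.
\end{equation}
In particular, $\beta e^{\gamma(ax-y)}\asymp x^{\kappa-1}$.
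\end{lemma}
\begin{proof}
Put $G=\beta e^{\gamma(ax-y)}$. Since $G=O(x^\kappa)$, we have $y\ge ax-C\log x$. Next let $y'=ax+C_1\log x$. If $y>y'+1$, then \eqref{eq:UV}, the monotonicity of $V$ and Lemma~\ref{le:inc} give $U(y)\ge U(y')+x^{-C}$, with $C$ independent of $C_1$. Hence
\[
H_\theta(x,y)-H_\theta(x,y')\ge\delta x^{-C}-\beta x^{-\gamma C_1}.
\]
For large $C_1$ this contradicts near optimality. So $|y-ax|\le C\log x$.

Choose $h=e^{-\eta''x}$ with $\eta''>0$ so small that both $e^{-\eta x}$ and the values of $|U-V|$ on $[y-1,y+1]$ are at most $h^2$. Comparing $y$ with $y\pm h$ gives
\begin{align*}
\delta\big(V(y)-V(y-h)\big)&\le\gamma Gh+Cx^\kappa h^2,\\
\delta\big(V(y+h)-V(y)\big)&\ge\gamma Gh-Cx^\kappa h^2.
\end{align*}
Dividing by $h$ proves \eqref{eq:foc}.

By \eqref{eq:env} and the bound on $y_\theta(x)$, we have $V'(x)\ge x^{-C}$. Substituting \eqref{eq:foc} into \eqref{eq:env} verifies both hypotheses of Lemma~\ref{le:comp} for $\phi=V'$, with $w=\delta a$ and $r=\kappa-1$. Thus $V'(x)\asymp x^{\kappa-1}$, and the last claim follows from \eqref{eq:foc}.
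\end{proof}

\begin{lemma}\label{le:lim}
If types are non-arithmetic, then $V(x)\sim Lx^\kappa$ for some $L>0$. Under Assumption~\ref{as:f}, we have $\beta e^{\gamma(ax-y)}\sim B_\theta x^{\kappa-1}$ uniformly over nearly optimal $y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:slope} and \eqref{eq:UV},
\begin{equation}\label{eq:Vth}
V_\theta(x)=\delta V(ax)+O(x^{\kappa-1}\log x).
\end{equation}
Put $W(z)=e^{-\kappa z}V(e^z)$ for $z\ge0$ and $W(z)=0$ for $z<0$. Let $\nu$ be the law of $\log(1/a)$ under the probability measure $\delta a^\kappa\,d\PP$. It is non-arithmetic. The function $W-W*\nu$ is bounded and has at most countably many discontinuities, and by \eqref{eq:Vth} it is $O(ze^{-z})$. The key renewal theorem shows that $W$ has a limit $L$. The limit is positive because $V\asymp x^\kappa$.

Now impose Assumption~\ref{as:f}, so that $a$ has a Riemann integrable density $f$. Fix $(\beta,\delta)$ and regard $V_\theta(x)$ as a Lipschitz function of $a\in[a_0,a_1]$, with $\gamma=1/(1-a)$. Put $G_\theta=\beta e^{\gamma(ax-y_\theta(x))}$. At points of differentiability, the envelope theorem gives
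\[
\partial_aV_\theta(x)=G_\theta\big[\gamma x+\gamma^2(ax-y_\theta(x))\big]=(1+o(1))\,\gamma xG_\theta.
\]
By Lemma~\ref{le:slope}, the functions $a\mapsto V_\theta(x)/x^\kappa$ have uniformly bounded derivatives. By \eqref{eq:Vth}, they converge uniformly to $\delta La^\kappa$. Their derivatives therefore converge weak-$*$ in $L^\infty[a_0,a_1]$, and so
\[
x^{1-\kappa}\int a\gamma G_\theta f(a)\,da\to L\kappa\delta\int a^\kappa f(a)\,da.
\]
Averaging over $(\beta,\delta)$ and using \eqref{eq:kappa} and \eqref{eq:env}, we get $V'(x)\sim L\kappa x^{\kappa-1}$. Now \eqref{eq:foc} gives $\gamma\beta e^{\gamma(ax-y)}\sim\delta L\kappa(ax)^{\kappa-1}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:price}]
The statements about $p$ and $s-t$ follow from Lemmas~\ref{le:low}, \ref{le:dense} and~\ref{le:lim}. By \eqref{eq:low} and \eqref{eq:UV}, an optimal choice satisfies
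\[
c(s-t)\le s^{1-\eta},\qquad\E^\lambda[H_\theta(x,Y)-V_\theta(x)]\le e^{-\eta x}.
\]
So $Y$ is nearly optimal with probability at least $1/2$. On that event $K=te^{-Y}\ge s^{1/\gamma}x^{-C}$, and hence $\lambda\ge s^\eta$.

Call the draw $K$ \emph{regular} if $|K-1-\lambda|\le\lambda^{2/3}$. In the deterministic model every draw is regular. In the Poisson model, Chernoff's bound shows that an irregular draw has probability at most $2\exp(-\lambda^{1/3}/4)\le\exp(-s^\eta)$. Some regular value of $K$ therefore makes $Y$ nearly optimal. All regular values agree with it up to a factor $1+O(s^{-\eta})$. For these values $g(K)/s\sim\beta e^{\gamma(ax-Y)}$. Lemmas~\ref{le:slope} and~\ref{le:lim} complete the proof.
\end{proof}

We record what this proof gives for the stage of the partners. After a regular draw,
\begin{equation}\label{eq:step}
Y=ax+O(\log x),
\end{equation}
and under Assumption~\ref{as:f},
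\begin{equation}\label{eq:fine}
Y=ax-(1-a)\log\big(B_\theta x^{\kappa-1}/\beta\big)+o(1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{pr:depth}]
We have $D(s)=1+\E[(t/s)D(t/K)]$ and $D(s)\le1+s/\ell$, where the expectation is over $\theta$ and $K$. Put $\Delta(x)=D(e^x)-m^{-1}\log x$. Irregular draws contribute $O(s\exp(-s^\eta))$ to the recursion. For regular draws, \eqref{eq:step} gives $\log Y=\log x+\log a+O(x^{-1}\log x)$. Hence
\[
|\Delta(x)|\le\sup_{[a_0x/2,\,qx]}|\Delta|+\frac{C\log x}{x}.
\]
The errors are summable along geometric sequences, so $\Delta$ is bounded.

Next put $\omega(x)=\Omega(s)/s$. Since $\delta>1$, we have $c'(0)\le\omega\le U$. Also $\omega(x)$ equals expected value added per task plus $\E[(t/s)\omega(Y)]$. The first term is of order $x^{\kappa-1}$, because $\E^\lambda g(K)\asymp\lambda^\gamma\asymp sx^{\kappa-1}$. Irregular draws contribute $o(x^{\kappa-1})$ to the second term.

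Iterate over regular draws until the argument falls below a large constant. The successive arguments $x_n$ have ratios in $[a_0/2,q]$. The factors $t/s$ and the probabilities of regular draws are $1-O(e^{-\eta x_n})$, so their product is bounded away from zero. Thus $\omega(x)$ is comparable to an average of sums $1+\sum_nx_n^{\kappa-1}$. Each such sum is of order $1$, $\log x$ or $x^{\kappa-1}$ according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. By \eqref{eq:kappa}, $\kappa-1$ has the sign of $\E[\delta a]-1$.
\end{proof}

\section{Proofs of Theorems \ref{th:iff} and \ref{th:exact}}

Follow a single path upstream from the final firm. Let $X_0=\log S$. At step $n$, draw a type $\theta_n$ and a number of partners $K_n$ for a firm at stage $s_n=e^{X_n}$, and put $X_{n+1}=\log(t_n/K_n)$. The \emph{regular chain} is defined in the same way, except that an irregular $K_n$ is replaced by the regular value $1+\lfloor\lambda_n\rfloor$. We stop it when it falls below a large constant. By \eqref{eq:step}, it satisfies $X_{n+1}/X_n\in[a_0/2,q]$.

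\begin{lemma}\label{le:count}
Let $y$ be large, and let $\phi(x,\theta,K)\in\{0,1\}$ vanish for $x<y$. Uniformly in $S$, the expected number of firms with $\phi=1$ is
\[
S\big(1+O(e^{-\eta y})\big)\,\E\sum_ne^{-X_n}\phi(X_n,\theta_n,K_n)+O\big(S\exp(-e^{\eta y})\big),
\]
where $(X_n)$ is the regular chain. Moreover, the expected number of firms with $s\le\sqrt v$ and value added above $v$ is $O(S\exp(-v^\eta))$.
\end{lemma}
\begin{proof}
For the original chain, put $w_n=\prod_{j<n}t_j/s_j$. Then $\prod_{j<n}K_j=Sw_ne^{-X_n}$. By induction on the layer, the expected count is exactly
\[
S\,\E\sum_nw_ne^{-X_n}\phi(X_n,\theta_n,K_n).
\]
Each firm counted has partners, so $w_ne^{-X_n}\le(w_n-w_{n+1})/\ell$. The sum is therefore at most $1/\ell$.

The two chains agree above level $y$ unless an irregular draw occurs there. Since the regular chain falls geometrically, this has probability at most $\exp(-e^{\eta y})$. For the same reason, $w_n=1-O(e^{-\eta y})$ along the regular chain as long as $X_n\ge y$. This proves the first claim.

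A firm with $s\le\sqrt v$ has minimized cost at most $v^{2/3}$ when $v$ is large. So $c(s-t)\le v^{2/3}$ and, by Jensen's inequality, $\beta\lambda^\gamma\le v^{2/3}$. Value added above $v$ requires $K-1>(v/2\beta)^{1/\gamma}$, which has probability at most $\exp(-v^\eta)$. It also requires the firm to have partners, and at most $S/\ell$ firms do.
\end{proof}

From here on, $(X_n)$ is the regular chain and $R_n=\sum_{j<n}\log(1/a^{(j)})$, where $a^{(j)}$ is the value of $a$ for $\theta_j$. Take logarithms in \eqref{eq:step} and sum the errors along the geometrically falling chain. Up to and including the first step at which $X_n<y$,
\begin{equation}\label{eq:walk}
\log X_n=\log\log S-R_n+O(y^{-1}\log y).
\end{equation}
Both $X_n$ and $-R_n$ are decreasing. So if types are non-arithmetic, Blackwell's theorem gives, for fixed $0<u<u'$,
\begin{equation}\label{eq:green}
\E\#\{n:X_n/y\in[u,u']\}\to\frac1m\log\frac{u'}{u}
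\qquad\text{as }y\to\infty,\ \frac{y}{\log S}\to0.
\end{equation}

Let $Z_n$ be the sales or the value added of firm $n$ on the regular chain. By Theorem~\ref{th:price}, $\log Z_n=X_n+O(\log X_n)$. Lemma~\ref{le:count} with $y=\frac12\log v$ gives
\begin{equation}\label{eq:EN}
\frac{\E N_S(v)}{S}=(1+o(1))\,\E\sum_ne^{-X_n}\mathbf 1\{Z_n>v\}+O(\exp(-v^\eta)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:iff}]
(i) We first bound expectations, as $v\to\infty$ with $\log v/\log S\to0$. If $Z_n>v$, then $X_n\ge(1-o(1))\log v$. The steps of the chain exceed one, so \eqref{eq:EN} gives $\E N_S(v)\le Sv^{-1+o(1)}$.

Conversely, fix $\varepsilon>0$. Every $X_n$ between $(1+\varepsilon)\log v$ and $(1+2\varepsilon)\log v$ has $Z_n>v$. By \eqref{eq:green}, the expected number of such $n$ is bounded away from zero. Hence $\E N_S(v)=Sv^{-1+o(1)}$.

A firm with more than $k$ partners has value added at least $k^{\gamma_0}/C$. So the expected number of these firms is at most $Sk^{-\gamma_0+o(1)}$. For the reverse bound, $K_n>k$ whenever $\theta_n$ has $\gamma\le\gamma_0+\varepsilon$ and $X_n/\log k\in[\gamma_0+2\varepsilon,\gamma_0+3\varepsilon]$. The first event has positive probability and is independent of $X_n$. Lemma~\ref{le:count} and \eqref{eq:green} give the matching lower bound.

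We now pass to realized counts. With probability tending to one, the draw of the final firm is regular. Condition on its type and on such a draw. Then $K\ge S^\eta$, its partners are at a stage $r\ge S^{a_0/2}$, and $Kr\sim S$. Apart from the final firm, $N_S(v)$ is a sum of $K$ independent copies of $N_r(v)$. For large $v$ only firms with partners are counted, so each copy lies in $[0,r/\ell]$.

Take $v_0$ large and $\zeta$ small. For $v\in[v_0,S^\zeta]$, the bounds on expectations apply at stage $r$, and the sum has mean at least $Sv^{-C}$. Its variance is at most $r/\ell$ times its mean. By Chebyshev's inequality, its relative deviation from the mean exceeds $\varepsilon$ with probability at most
\[
\frac{Cv^C}{\varepsilon^2K}\le S^{-\eta/2}
\]
for large $S$. Take a union bound over a geometric grid with ratio $1+\varepsilon$, which has $O(\log S)$ points. Since $N_S$ is monotone, the bounds extend between grid points. This proves (i).

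(ii) Fix a small $\varepsilon'>0$. Choose $v=v(S)$ with $\log v\asymp\sqrt{\log S}$ and
\[
\log\log v\in\log\log S+\varepsilon'+d\Z.
\]
If $Z_n>v$, then $\log X_n\ge\log\log v-o(1)$. By \eqref{eq:walk}, $\log X_n$ is also within $o(1)$ of $\log\log S+d\Z$. Hence $X_n\ge(e^{d-\varepsilon'}-o(1))\log v$, and \eqref{eq:EN} gives
\[
\E N_S(v)\le Sv^{-e^{d-\varepsilon'}+o(1)}.
\]
For small $\varepsilon'$, Markov's inequality proves (ii). Since $e^d>1$, Zipf's law fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
All limits are taken as $y\to\infty$ with $y/\log S\to0$. We first refine \eqref{eq:green} to intervals of fixed length $h>0$:
\begin{equation}\label{eq:local}
y\,\E\#\{n:X_n\in(y,y+h]\}\to h/m.
\end{equation}
Define
\[
\Phi_y(u)=y\,\PP\{X_{n+1}\in(y,y+h]\mid X_n=uy\},
\]
and let $\Gamma_y$ be the expected counting measure of the points $X_n/y$. The left side of \eqref{eq:local} is $\int\Phi_y\,d\Gamma_y$. The functions $\Phi_y$ vanish outside a fixed interval $[1,C]$. By \eqref{eq:green}, $\Gamma_y$ converges weakly on this interval to $du/(mu)$.

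Fix $(\beta,\delta)$ and put $x=uy$. As a function of $a$, the main term in \eqref{eq:fine} is $ax+O(\log x)$, with derivative $x+O(\log x)$. The event $X_{n+1}\in(y,y+h]$ is therefore sandwiched between two events of the form $a\in J$, where $J$ is an interval of length $(h+o(1))/x$ within $o(1)$ of $1/u$. It follows that the $\Phi_y$ are uniformly bounded, and that
\[
\Phi_y(u_y)\to\frac hu f(1/u)
\]
whenever $u_y\to u$ and $f$ is continuous at $1/u$. This holds for almost every $u$. By the extended continuous mapping theorem,
\[
\int\Phi_y\,d\Gamma_y\to\frac hm\int f(1/u)\,\frac{du}{u^2}=\frac hm,
\]
which proves \eqref{eq:local}.

Next put $Q(y)=\E\sum_ne^{-X_n}\mathbf 1\{X_n>y\}$. Terms with $X_n>2y$ contribute $O(e^{-2y})$. Partition $(y,2y]$ into intervals of length $h$, on which \eqref{eq:local} holds uniformly, and then let $h\to0$. We obtain
\[
Q(y)\sim\frac{e^{-y}}{my}.
\]

By Theorem~\ref{th:price}(iii), the sales of firm $n$ exceed $v$ when $X_n$ passes the threshold
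\[
\log v-\kappa\log\log v-\log L+o(1).
\]
For value added the threshold is
\[
\log v-(\kappa-1)\log\log v-\log B_{\theta_n}+o(1).
\]
The error terms are uniform, and $\theta_n$ is independent of $X_n$. Substituting into \eqref{eq:EN} gives
\[
\frac{\E N_S(v)}{S}\sim\frac{L(\log v)^{\kappa-1}}{mv}
\qquad\text{and}\qquad
\frac{\E N_S(v)}{S}\sim\frac{\E B_\theta\,(\log v)^{\kappa-2}}{mv},
\]
respectively. By \eqref{eq:kappa}, $\E B_\theta=L\kappa(\E[\delta a^{\kappa-1}]-1)$. The statement about realized counts follows from the concentration argument in the proof of Theorem~\ref{th:iff}(i).
\end{proof}

\section{Proof of Theorem \ref{th:gen}}

Put $u(s)=p(s)/s\ge c'(0)$. For each fixed $k\ge2$ and all $s\ge1$, we have $u(s)\le g(k)+\delta u(s/k)$. Iterating gives $u(s)=O(s^{\log\delta/\log k})$. Since $k$ is arbitrary, $p(s)=s^{1+o(1)}$. As $c(s-t)\le p(s)$, it follows that $s-t\le s^{1-\eta}$ for large $s$.

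All firms in layer $j$ have the same stage $s_j$ and the same choice $(t_j,k_j)$. For $s_j$ above a large constant $\bar s$,
\begin{equation}\label{eq:mult}
u(s_j)\ge\delta(t_j/s_j)\,u(s_{j+1})\ge\sqrt\delta\,u(s_{j+1}).
\end{equation}
So at most $C\log s$ layers have stages in $[\bar s,s]$. Summing over dyadic ranges shows that, after enlarging $\bar s$, the product of $t_j/s_j$ over all layers above $\bar s$ is at least $1/2$. Each such layer therefore contains between $S/(2s_j)$ and $S/s_j$ firms.

For $\bar s\le\sigma<S$, let $\sigma^+$ be the least $s_j$ exceeding $\sigma$. Another dyadic summation gives
\begin{equation}\label{eq:next}
\frac{S}{2\sigma^+}\le N_S(p(\sigma))\le\frac{CS\log\sigma^+}{\sigma^+}.
\end{equation}

Suppose that $\log g(k)/\log k\to\infty$. From $g(k_j)\le p(s_j)$ we get $k_j=s_j^{o(1)}$, and so $s_{j+1}=s_j^{1-o(1)}$. Thus $\sigma^+=\sigma^{1+o(1)}$ uniformly in $S$, and \eqref{eq:next} gives Zipf's law.

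Otherwise there are an $r\ge1$ and infinitely many $k$ with $g(k)\le k^r$. Take a large such $k$, and let $S>k^{r+1}$. Suppose that layers $i<j$ both have stages in $[k^r,k^{r+1}]$. A firm in layer $i$ could buy all of its tasks from $\lceil s_i/s_j\rceil\le k$ partners, each at a stage of at most $s_j$. Together with \eqref{eq:mult}, this gives
\[
\delta^{(j-i)/2}u(s_j)\le u(s_i)\le1+2\delta u(s_j).
\]
Since $u\ge c'(0)$, the number of layers in $[k^r,k^{r+1}]$ is at most some integer $B$ that is independent of $k$ and $S$.

Divide this interval into $B+1$ parts of equal logarithmic length. One of them has no layer in its interior. Its left endpoint $\sigma$ satisfies $\sigma^+\ge\sigma^{1+\rho}$, where $\rho=1/((r+1)(B+1))$. By \eqref{eq:next}, $N_S(v)<Sv^{-1-\rho/2}$ at $v=p(\sigma)$, provided $k$ is large. Given any $v_0$ and $\zeta$, we can fix $k$ so large that $v\ge v_0$. Then $v\le p(k^{r+1})\le S^\zeta$ for all large $S$. Hence \eqref{eq:zipf} fails for $\varepsilon=\rho/2$.\qed

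\end{document}
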